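\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Ab{\mathbf{A}}
\newcommand\Xb{\mathbf{X}}
\newcommand\DN{\mathrm{DN}}
\newcommand\ii{\mathrm{i}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\re}{Re}
\let\phi=\varphi
\let\epsilon=\varepsilon

\title[The law of inertia for pair compatible equipartitions]
{The law of inertia for\\pair compatible equipartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Helffer and Persson Sundqvist for the
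defect of a pair compatible equipartition. One quadratic form is diagonalized
in two ways, and the formula is the statement that the two diagonals have the
same number of negative entries. No spectral flow is needed, and neither is
pair compatibility.

We also prove directly that pair compatibility makes the energy of the
partition an eigenvalue of the associated Aharonov--Bohm operator.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main goals}
Let $\Omega\subset\mathbb R^2$ be a bounded, simply connected domain with
piecewise differentiable boundary, and let $\mathcal D=\{D_i\}_{i=1}^k$ be a
partition of $\Omega$ into domains with a common Dirichlet ground state energy
$\Lambda$. Under a pair compatibility condition (PCC), $\mathcal D$ is the
nodal partition of an eigenfunction of an Aharonov--Bohm operator. The amount
by which the label of $\Lambda$ exceeds $k$ is called the defect of
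$\mathcal D$. Helffer and Persson Sundqvist~\cite{HS} expressed it through a
Dirichlet-to-Neumann operator. Our aim is to derive their formula from
Sylvester's law of inertia.

\subsection{The spectral flow formula of Helffer--Persson Sundqvist}
Let $\Gamma$ be the boundary set of $\mathcal D$. Let $T$ be the Aharonov--Bohm
operator with flux $\pi$ at each point of $\Omega$ where an odd number of
curves of $\Gamma$ meet, and let $\DN(\lambda)$ be the two-sided magnetic
Dirichlet-to-Neumann operator on $\Gamma$. Precise definitions follow in
Sections~\ref{sec:partitions} and~\ref{sec:AB}. We write $N(T,\lambda)$ for the
number of eigenvalues of $T$ strictly below $\lambda$, and $\Mor$ for the
number of negative eigenvalues, both with multiplicity. Put
\[
\ell(\mathcal D)=1+N(T,\Lambda),\qquad \Def(\mathcal D)=\ell(\mathcal D)-k.
\]
When $\Lambda$ is an eigenvalue of $T$, $\ell(\mathcal D)$ is its minimal label.

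\begin{theorem}[{\cite[Theorem~1.3]{HS}}]\label{thm:HS}
If $\mathcal D$ is a regular $k$-equipartition of $\Omega$ satisfying the PCC,
then for all small $\epsilon>0$,
\begin{equation}\label{eq:main}
\Def(\mathcal D)=1-\dim\ker(T-\Lambda)+\Mor\bigl(\DN(\Lambda+\epsilon)\bigr).
\end{equation}
\end{theorem}

For nodal partitions of the Laplacian the formula goes back to
Cox--Jones--Marzuola~\cite{CJM}, who used the Maslov index, and to
Berkolaiko--Cox--Marzuola~\cite{BCM}, who used spectral flow. The proof
in~\cite{HS} follows~\cite{BCM}. One adds $\sigma\int_\Gamma|u|^2$ to the
quadratic form of $T$ and lets $\sigma$ run from $0$ to $+\infty$. One then
describes the domains of the resulting operators, shows that their analytic
eigenvalue branches are monotone, proves resolvent convergence as
$\sigma\to+\infty$, and matches the crossings of the level $\Lambda+\epsilon$
with eigenvalues of $\DN(\Lambda+\epsilon)$. That $\Lambda$ is an eigenvalue of
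$T$ is quoted from~\cite{HH13}. A later variant of~\eqref{eq:main} with
$\epsilon=0$, which we do not treat here, is also proved by spectral
flow~\cite{BCHS}; it is the version used in~\cite{BCCKM}.

\subsection{New results}
We prove Theorem~\ref{thm:HS} in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Let $\mathcal D$ be a regular $k$-equipartition of $\Omega$ with energy
$\Lambda$.
\begin{enumerate}[\upshape(i)]
\item Formula~\eqref{eq:main} holds for every $\epsilon>0$ such that
$(\Lambda,\Lambda+\epsilon]$ contains no eigenvalue of $T$ and no Dirichlet
eigenvalue of any $D_i$.
\item If $\mathcal D$ satisfies the PCC, then $\Lambda$ is an eigenvalue of
$T$, with an eigenfunction whose nodal domains are the $D_i$.
\end{enumerate}
\end{theorem}

Here is the idea for (i). The form of $T-\lambda$ is diagonalized by the
eigenfunctions of $T$. It is also diagonalized by the Dirichlet eigenfunctions
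of the $D_i$, together with the extensions to $\Omega$ of the eigenfunctions of
$\DN(\lambda)$. Counting negative diagonal entries in both families gives
\eqref{eq:main}. We obtain the second family from the compact operator
$\DN(\lambda)^{-1}$, and check its completeness by duality. Thus we never have
to show that the form of $\DN(\lambda)$ is closed or bounded below.

Counting identities of this kind originate with Friedlander~\cite{Fr}. The
orthogonality of Dirichlet functions to solutions of the equation is the basis
of the variational arguments of Filonov~\cite{Fi} and Safarov~\cite{Sa}, which
are the closest to ours. Safarov proves an abstract identity, with no
compactness assumption, in which an auxiliary bounded operator on the space of
solutions replaces $\DN(\lambda)$. Expansions in Steklov eigenfunctions are
developed in~\cite{Au}, and the Neumann-to-Dirichlet map is used to study its
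inverse in~\cite{BE}. What we add is the way these ideas are combined; no
result of these papers is used.

Part (ii) serves only to interpret $\ell(\mathcal D)$ as a label. Helffer and
Hoffmann-Ostenhof proved it for bipartite partitions~\cite{HH07} and for
minimal partitions~\cite{HH13}. Like them, we glue ground states together.
Since the PCC normalizes the ground states only one pair at a time, we must
check that the gluing is consistent around each critical point, and we do so by
separation of variables.

\subsection{Outline}
Section~\ref{sec:partitions} fixes the terminology for partitions. In
Section~\ref{sec:AB} we introduce the operators and prove
Theorem~\ref{thm:main}(i), and in Section~\ref{sec:nodal} we prove
Theorem~\ref{thm:main}(ii). Appendix~\ref{sec:circle} illustrates the count on
the circle.

\section{Equipartitions: Notation and definitions}\label{sec:partitions}

\subsection{Regular equipartitions}
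A \emph{$k$-partition} $\mathcal D$ consists of disjoint, connected, open sets
$D_1,\dots,D_k\subset\Omega$ whose union is dense in $\Omega$. Its
\emph{boundary set} $\Gamma$ is the closure of
$\bigcup_i(\partial D_i\cap\Omega)$, so that the $D_i$ are the components of
$\Omega\setminus\Gamma$. It is an \emph{equipartition} with \emph{energy}
$\Lambda$ if $\Lambda$ is the lowest Dirichlet eigenvalue of every $D_i$. This
eigenvalue is simple, and we fix a positive ground state $u_i\in H^1_0(D_i)$,
extended by zero. Recall that $u_i$ is bounded.

The partition is \emph{regular} if $\Gamma$ is a finite union of smooth closed
curves and compact arcs, which meet each other and $\partial\Omega$ only at end
points, and do so at equal angles. The end points in $\Omega$ are the
\emph{critical points}, and $\nu\geq3$ half-curves issue from each of them. We
use only that these half-curves have distinct tangent directions, not that the
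angles are equal.

\subsection{Odd and even points}
A critical point is \emph{odd} or \emph{even} according to the parity of $\nu$.
We denote by $P$ the set of all critical points and by $\Xb\subset P$ the set
of odd ones.

\subsection{Pair compatibility condition}\label{sec:PCC}
Two different domains $D_i$ and $D_j$ are \emph{neighbors} if they lie on the
two sides of a curve of $\Gamma$. The \emph{PCC} asks that, for each such pair,
some nonzero real linear combination $u_{ij}$ of $u_i$ and $u_j$ be a Dirichlet
eigenfunction of $\Omega\cap\Int(\overline{D_i\cup D_j})$.

By the strong maximum principle, a real solution of $-\Delta w=\Lambda w$
either vanishes identically or takes both signs near each of its zeros. Hence
the two coefficients of $u_{ij}$ are nonzero and have opposite signs. For the
same reason, the PCC prevents any $D_i$ from lying on both sides of a curve of
$\Gamma$.\footnote{Apply the principle to $u_{ij}$ for some neighbor $D_j$. If
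$D_i$ has no neighbor, then $k=1$. In that case $\Gamma$ is empty, since a
nonempty $\Gamma$ has no free ends in $\Omega$ and so disconnects $\Omega$.}

\section{The Aharonov--Bohm approach}\label{sec:AB}

In this section $\mathcal D$ is any regular equipartition. The first two
subsections set up the operators, and the third contains the count.

\subsection{The Aharonov--Bohm operator}
Identify $\mathbb R^2$ with $\mathbb C$ and put
\[
\Phi(x)=\sum_{X\in\Xb}\arg(x-X),\qquad \Ab=\tfrac12\nabla\Phi,\qquad
\nabla_\Ab=\nabla-\ii\Ab .
\]
Let $V$ be the completion of $C_0^\infty(\Omega\setminus\Xb)$ in the norm
$(\|u\|^2+\|\nabla_\Ab u\|^2)^{1/2}$. The operator $T$ is the self-adjoint
operator in $L^2(\Omega)$ defined by the form $\|\nabla_\Ab u\|^2$ on $V$.

We take two standard facts about Sobolev spaces for granted. Removing finitely
many points from a planar open set changes neither $H^1$ nor $H^1_0$. The trace
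map $\gamma\colon H^1_0(\Omega)\to L^2(\Gamma)$ is compact, and its kernel is
$H^1_0(\Omega\setminus\Gamma)$. The next lemma transfers them to $V$ by a
well-known Hardy inequality (see~\cite{LW,Le}).

\begin{lemma}\label{lem:V}
We have $V=\{u\in H^1_0(\Omega):\Ab u\in L^2\}$. The maps $V\to L^2(\Omega)$
and $\gamma\colon V\to L^2(\Gamma)$ are compact. Moreover,
$C_0^\infty(\Omega\setminus P)$ is dense in $V$, and
$C_0^\infty(\Omega\setminus\Gamma)$ is dense in $V_0:=\{u\in V:\gamma u=0\}$.
\end{lemma}

\begin{proof}
In a small disk $B$ centered at $X\in\Xb$, with polar coordinates $(r,\theta)$,
we have $\Ab=\frac12\nabla\theta+\nabla g$ with $g$ smooth. Expand
$e^{-\ii g}u$ in a Fourier series in $\theta$. Since $|n-\frac12|\geq\frac12$
for $n\in\mathbb Z$,
\begin{equation}\label{eq:hardy}
\|u/r\|_{L^2(B)}\leq2\|\nabla_\Ab u\|_{L^2(B)},\qquad
u\in H^1_{\mathrm{loc}}(B\setminus\{X\}).
\end{equation}
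The norm of $V$ is therefore equivalent to $\|u\|_{H^1}+\|\Ab u\|$, which gives
one inclusion and the compactness. If $u\in H^1_0(\Omega)$ and $\Ab u\in L^2$,
then $u/r\in L^2(B)$. So cutting $u$ off smoothly at distance $\delta$ from
$\Xb$ changes it by $o(1)$ in this norm as $\delta\to0$. Away from $\Xb$ the
norm is equivalent to that of $H^1$, and the remaining claims follow from the
two facts above.
\end{proof}

Let $T_\infty$ be the operator defined by the form $\|\nabla_\Ab u\|^2$ on
$V_0$. By Lemma~\ref{lem:V}, both $T$ and $T_\infty$ have compact resolvent.

\begin{lemma}\label{lem:gauge}
On each $D_i$ there is a smooth function $\Theta_i$ of modulus one such that
$\nabla_\Ab(\Theta_iv)=\Theta_i\nabla v$. Consequently
$V_0=\bigoplus_i\Theta_iH^1_0(D_i)$, and $T_\infty$ is unitarily equivalent to
the direct sum of the Dirichlet Laplacians of the $D_i$.
\end{lemma}

\begin{proof}
A simple closed polygon in $D_i$ encloses only points of $\Omega$ and does not
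meet $\Gamma$. The part of $\Gamma$ that it encloses is thus a finite graph with
vertices in $P$, and a finite graph has an even number of odd vertices. Hence
the circulation of $\Ab$ along the polygon lies in $2\pi\mathbb Z$, and
$\Theta_i(x)=\exp(\ii\int^x\Ab)$ is single-valued in $D_i$. The rest follows
from the density of $C_0^\infty(\Omega\setminus\Gamma)$ in $V_0$.
\end{proof}

\subsection{The magnetic Dirichlet-to-Neumann operator and its inverse}
Fix a real number $\lambda$ that is an eigenvalue of neither $T$ nor
$T_\infty$, and put
\[
q(u,v)=\int_\Omega\bigl(\nabla_\Ab u\cdot\overline{\nabla_\Ab v}
-\lambda u\overline v\bigr)\,dx,\qquad u,v\in V.
\]
Expansion in eigenfunctions of $T$ shows that
\begin{equation}\label{eq:iso}
u\mapsto q(u,\cdot)\quad\text{is an isomorphism from $V$ onto its antidual,}
\end{equation}
and the same holds for $V_0$. So each $h\in\gamma V$ is the trace of exactly
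one $u\in V$ that is $q$-orthogonal to $V_0$, that is, which solves
$-\nabla_\Ab^2u=\lambda u$ in every $D_i$. The Dirichlet-to-Neumann operator is
given by
\begin{equation}\label{eq:DN}
\langle\DN(\lambda)h,\gamma v\rangle=q(u,v),\qquad v\in V.
\end{equation}
Since $\gamma V$ is dense in $L^2(\Gamma)$, this defines an operator in
$L^2(\Gamma)$. Its domain consists of the $h$ for which the right-hand side
equals $\langle f,\gamma v\rangle_{L^2(\Gamma)}$ for some $f\in L^2(\Gamma)$.

\begin{remark}
This is the operator of~\cite{HS}. There the data are the $h$ such that, for
each $i$, the function $\Theta_i^{-1}h$, extended by zero on $\partial\Omega$,
is the trace of some $v_i\in H^1(D_i)$. Every $h\in\gamma V$ has this property.
Conversely, the $\Theta_iv_i$ have matching traces, so they form a function
$u\in H^1_{\mathrm{loc}}(\Omega\setminus P)$ with $u,\nabla_\Ab u\in L^2$ that
vanishes on $\partial\Omega$. By~\eqref{eq:hardy} and Lemma~\ref{lem:V},
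$u\in V$. The operator of~\cite{HS} adds up the outward magnetic normal
derivatives of the solution, and \eqref{eq:DN} is Green's formula for this sum.
\end{remark}

By~\eqref{eq:iso} there is a bounded operator $G\colon L^2(\Gamma)\to V$ with
\begin{equation}\label{eq:G}
q(Gf,v)=\langle f,\gamma v\rangle_{L^2(\Gamma)},\qquad v\in V.
\end{equation}

\begin{lemma}\label{lem:M}
The operator $M=\gamma G$ is compact and self-adjoint in $L^2(\Gamma)$, and
$\DN(\lambda)=M^{-1}$. In particular, $\DN(\lambda)$ is self-adjoint and
$\Mor(\DN(\lambda))=\Mor(M)$.
\end{lemma}

\begin{proof}
It is compact because $\gamma$ is, and self-adjoint because
$\langle f,Mg\rangle=q(Gf,Gg)$. Comparing \eqref{eq:DN} with~\eqref{eq:G}, we
see that $\DN(\lambda)h=f$ holds exactly when $Gf$ has trace $h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}
We use Sylvester's law of inertia in the following form. Call a vector $e$
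\emph{negative} if $q(e,e)<0$.

\begin{lemma}\label{lem:inertia}
Let $(e_n)$ be a $q$-orthogonal family with dense span in $V$. The number of
its negative members is the supremum of the dimensions of the subspaces on
which $q$ is negative definite. It is thus the same for all such families.
\end{lemma}

\begin{proof}
The negative members are linearly independent, and $q$ is negative definite on
their span. For the opposite bound we may assume that there are finitely many,
say $e_1,\dots,e_p$. The inequality
\[
q(u,u)\geq\sum_{n=1}^p\frac{|q(u,e_n)|^2}{q(e_n,e_n)}
\]
holds on the span of the family, and so on $V$ by continuity. Any subspace of
dimension greater than $p$ contains some $u\neq0$ that is $q$-orthogonal to
$e_1,\dots,e_p$, and then $q(u,u)\geq0$.
\end{proof}

\begin{proposition}\label{prop:count}
If $\lambda\in\mathbb R$ is an eigenvalue of neither $T$ nor $T_\infty$, then
\[
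N(T,\lambda)=N(T_\infty,\lambda)+\Mor\bigl(\DN(\lambda)\bigr).
\]
\end{proposition}

\begin{proof}
Choose orthonormal eigenbases
\[
T\phi_n=\lambda_n\phi_n,\qquad T_\infty\psi_n=\kappa_n\psi_n,\qquad
Mh_n=\tau_nh_n .
\]
The family $(\phi_n)$ is $q$-orthogonal, has dense span in $V$, and has
$N(T,\lambda)$ negative members.

The second family consists of all the $\psi_n$ and all the $Gh_n$.
By~\eqref{eq:G} and $\gamma\psi_n=0$,
\[
q(\psi_m,\psi_n)=(\kappa_n-\lambda)\delta_{mn},\qquad q(Gh_m,\psi_n)=0,\qquad
q(Gh_m,Gh_n)=\tau_n\delta_{mn}.
\]
So it is $q$-orthogonal, and has $N(T_\infty,\lambda)+\Mor(M)$ negative members.

By~\eqref{eq:iso}, its span is dense if no $u\neq0$ in $V$ is $q$-orthogonal to
all its members. If $u$ is $q$-orthogonal to them, then
$\langle h_n,\gamma u\rangle=q(Gh_n,u)=0$ for all $n$, so $u\in V_0$. Hence
$(\kappa_n-\lambda)\langle\psi_n,u\rangle=q(\psi_n,u)=0$ for all $n$, so $u=0$.
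Lemmas~\ref{lem:inertia} and~\ref{lem:M} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $\lambda=\Lambda+\epsilon$. By the choice of $\epsilon$ and
Lemma~\ref{lem:gauge},
\[
N(T,\lambda)=\ell(\mathcal D)-1+\dim\ker(T-\Lambda),\qquad
N(T_\infty,\lambda)=k.
\]
Proposition~\ref{prop:count} now reads as~\eqref{eq:main}.
\end{proof}

\section{Pair compatible equipartitions are nodal}\label{sec:nodal}

\subsection{Going around a critical point}
The next lemma says that if a solution changes in size after one turn around a
point, then its nodal lines must spiral into that point.

\begin{lemma}\label{lem:spiral}
Let $w(r,\theta)\not\equiv0$ be a real solution of $-\Delta w=\Lambda w$ in
polar coordinates $0<r<R$, $\theta\in\mathbb R$. Assume that $w$ is bounded for
$0\leq\theta\leq2\pi$, and that $w(r,\theta+2\pi)=\rho\,w(r,\theta)$ for some
$\rho\in\mathbb R\setminus\{0\}$. If $w(r,\vartheta(r))=0$ for a bounded
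continuous function $\vartheta$ on $(0,R)$, then $|\rho|=1$.
\end{lemma}

\begin{proof}
Write $|\rho|=e^{2\pi\beta}$ and suppose that $\beta\neq0$. The function
$e^{-\beta\theta}w$ is real, bounded and $4\pi$-periodic in $\theta$, so
\[
e^{-\beta\theta}w=\sum_{p\in\frac12\mathbb Z}f_p(r)e^{\ii p\theta},\qquad
f_{-p}=\overline{f_p},\qquad |f_p|\leq C.
\]
The coefficient $f_p$ solves Bessel's equation
$f''+f'/r+(\Lambda-\mu^2/r^2)f=0$ of order $\mu=p-\ii\beta\notin\mathbb Z$. It
is thus a linear combination of $r^{\mu}g_{\mu}(r)$ and $r^{-\mu}g_{-\mu}(r)$,
where
\[
g_\mu(r)=\sum_{n\geq0}\frac{(-\Lambda r^2/4)^n}{n!\,(\mu+1)\cdots(\mu+n)}
=1+O(r^2),
\]
and the error is uniform for $\re\mu\geq0$. For $p>0$ the second solution is
unbounded and does not occur. For $p=0$ the two solutions are complex
conjugates and $f_0$ is real. Therefore
\[
e^{-\beta\theta}w=2\re\sum_{p\geq0}b_p\,r^pg_{p-\ii\beta}(r)\,
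e^{\ii(p\theta-\beta\log r)}
\]
with constants $b_p$. The bound on $f_p$ at one small radius $r_0$ gives
$|b_p|\leq C'r_0^{-p}$. If $m$ is the first index with $b_m\neq0$, it follows
that, uniformly in $\theta$ as $r\to0$,
\[
r^{-m}e^{-\beta\theta}w
=2\re\bigl(b_me^{\ii(m\theta-\beta\log r)}\bigr)+O(r^{1/2}).
\]
Put $\theta=\vartheta(r)$. The left-hand side vanishes. But the phase
$m\vartheta(r)-\beta\log r$ is continuous and tends to $+\infty$ or $-\infty$,
so the first term on the right equals $2|b_m|$ along a sequence $r\to0$. This
is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
By Subsection~\ref{sec:PCC}, a nonzero multiple of $u_i$ continues analytically
across any curve between $D_i$ and $D_j$, where it becomes a multiple of $u_j$
of the opposite sign. So $u_1$ can be continued along every path in
$\Omega\setminus P$. This gives a multivalued real solution $w$ of
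$-\Delta w=\Lambda w$, all of whose branches over $D_i$ are nonzero multiples
of $u_i$.

One turn around a critical point with $\nu$ half-curves multiplies $w$ by a
real constant $\rho$ of sign $(-1)^\nu$. Each half-curve has a tangent at the
point, so near the point it is a graph $\theta=\vartheta(r)$ with $\vartheta$
bounded and continuous, and $w$ vanishes on it. The region
$0\leq\theta\leq2\pi$ meets only finitely many of the sectors between such
graphs, and $w$ is bounded on each of them because the $u_i$ are bounded.
Lemma~\ref{lem:spiral} gives $\rho=(-1)^\nu$.

The same turn multiplies $e^{\ii\Phi/2}$ by $(-1)^\nu$, by the definition of
$\Xb$. Since $\Omega$ is simply connected, these turns generate the fundamental
group of $\Omega\setminus P$. Hence $\psi=e^{\ii\Phi/2}w$ is single-valued and
smooth in $\Omega\setminus P$, and $-\nabla_\Ab^2\psi=\Lambda\psi$ there. On
$D_i$ it is a nonzero multiple of $\Theta_iu_i$, so its nodal domains are the
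$D_i$, and $\psi\in V$ by Lemma~\ref{lem:gauge}. Finally,
$\langle\nabla_\Ab\psi,\nabla_\Ab v\rangle=\Lambda\langle\psi,v\rangle$ for all
$v\in C_0^\infty(\Omega\setminus P)$, and so for all $v\in V$ by
Lemma~\ref{lem:V}. Thus $T\psi=\Lambda\psi$.\qed

\appendix
\section{Example: Equipartitions of the unit circle}\label{sec:circle}
We revisit the one-dimensional example of~\cite{HS}. Let $\Gamma$ consist of
$k$ equally spaced points on the unit circle, with $k\geq3$ odd, and let
$T=-d^2/d\theta^2$ act on antiperiodic functions. Its eigenvalues are $p^2$,
with $p\in\mathbb Z+\frac12$. The energy $\Lambda=k^2/4$ is a double eigenvalue
and $\ell(\mathcal D)=k$, so \eqref{eq:main} predicts the Morse index $1$.

The restrictions of $e^{\ii p\theta}$ to $\Gamma$, for $-k/2<p\leq k/2$, form
an eigenbasis of $M$. With $\lambda=s^2$, the eigenvalues are
\[
\tau_p=\frac{k}{2\pi}\sum_{n\in\mathbb Z}\frac1{(p+nk)^2-s^2}
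=\frac{\sin(2\pi s/k)}{2s\bigl(\cos(2\pi s/k)-\cos(2\pi p/k)\bigr)} .
\]
For $k/2<s<k/2+1$ the numerator is negative, and the denominator is positive
only when $p=k/2$. So exactly one $\tau_p$ is negative. In the proof of
Proposition~\ref{prop:count}, its eigenvector and the $k$ ground states balance
the $k+1$ eigenfunctions of $T$ below $\lambda$.

\begin{thebibliography}{99}

\bibitem{Au} G.~Auchmuty,
\emph{Steklov eigenproblems and the representation of solutions of elliptic
boundary value problems}, Numer. Funct. Anal. Optim. \textbf{25} (2004),
321--348.

\bibitem{BE} J.~Behrndt and A.~F.~M. ter Elst,
\emph{Dirichlet-to-Neumann maps on bounded Lipschitz domains},
J. Differential Equations \textbf{259} (2015), 5903--5926.

\bibitem{BCCKM} G.~Berkolaiko, Y.~Canzani, G.~Cox, P.~Kuchment and
J.~L. Marzuola, \emph{Stability of spectral partitions with corners},
arXiv:2411.02378.

\bibitem{BCHS} G.~Berkolaiko, G.~Cox, B.~Helffer and M.~Persson Sundqvist,
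\emph{Computing nodal deficiency with a refined Dirichlet-to-Neumann map},
J. Geom. Anal. \textbf{32} (2022); arXiv:2201.06667.

\bibitem{BCM} G.~Berkolaiko, G.~Cox and J.~L. Marzuola,
\emph{Nodal deficiency, spectral flow, and the Dirichlet-to-Neumann map},
Lett. Math. Phys. \textbf{109} (2019), 1611--1623.

\bibitem{CJM} G.~Cox, C.~K.~R.~T. Jones and J.~L. Marzuola,
\emph{Manifold decompositions and indices of Schr\"odinger operators},
Indiana Univ. Math. J. \textbf{66} (2017), 1573--1602.

\bibitem{Fi} N.~Filonov,
\emph{On an inequality between Dirichlet and Neumann eigenvalues for the
Laplace operator}, St. Petersburg Math. J. \textbf{16} (2005), 413--416.

\bibitem{Fr} L.~Friedlander,
\emph{Some inequalities between Dirichlet and Neumann eigenvalues},
Arch. Rational Mech. Anal. \textbf{116} (1991), 153--160.

\bibitem{HH07} B.~Helffer and T.~Hoffmann-Ostenhof,
\emph{Converse spectral problems for nodal domains},
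Mosc. Math. J. \textbf{7} (2007), 67--84.

\bibitem{HH13} B.~Helffer and T.~Hoffmann-Ostenhof,
\emph{On a magnetic characterization of spectral minimal partitions},
J. Eur. Math. Soc. \textbf{15} (2013), 2081--2092.

\bibitem{HS} B.~Helffer and M.~Persson Sundqvist,
\emph{Spectral flow for pair compatible equipartitions}, arXiv:2007.12422.

\bibitem{LW} A.~Laptev and T.~Weidl,
\emph{Hardy inequalities for magnetic Dirichlet forms},
Oper. Theory Adv. Appl. \textbf{108} (1999), 299--305.

\bibitem{Le} C.~L\'ena,
\emph{Eigenvalues variations for Aharonov--Bohm operators},
J. Math. Phys. \textbf{56} (2015), 011502.

\bibitem{Sa} Y.~Safarov,
\emph{On the comparison of the Dirichlet and Neumann counting functions},
arXiv:0812.2554.

\end{thebibliography}

\end{document}
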